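\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\BMO}{BMO}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

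\title[Rational approximation: an elementary proof]
{Rational approximation of functions with logarithmic singularities:
an elementary proof of the asymptotic formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{41A20, 47B06, 47B35}
\keywords{Rational approximation, Hankel matrices, singular values,
Blaschke products, method of moments}

\begin{abstract}
Pushnitski and Yafaev determined the asymptotics of the error of best
rational approximation, in the $\BMO$-norm, for functions on the circle
with finitely many logarithmic singularities. We give a short proof of
their theorem in full generality. After the classical
Adamyan--Arov--Krein reduction to singular values, the argument consists
of Green's formula, one explicit Blaschke product, and a computation of
traces by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

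A function with a singularity of the type $\abs{\log\abs{x}}^{-\alpha}$,
$\alpha>0$, is approximated by polynomials more slowly than any power of
the degree. Rational functions achieve a power rate. Estimates of this
rate are due to A.~A.~Gonchar and A.~A.~Pekarski\u{\i}, and V.~V.~Peller
described all functions with a given power rate in the $\BMO$-norm; see
\cite[Section~1]{PY} and \cite[Chapter~6]{Peller}. The exact asymptotics
in this norm was found by A.~Pushnitski and D.~Yafaev \cite{PY}.

Their proof extends over four papers. In \cite{PY} they obtain asymptotics
for the Fourier coefficients of the function and for all their iterated
differences. The error terms are then discarded by the estimates of
\cite{PY1}, which rest on Peller's Schatten class criteria. The leading
term for one singularity is treated in \cite{PY2} by passing to a
pseudodifferential operator, to which the Weyl law of Birman and Solomyak
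and Cwikel type estimates are applied. Finally, different singularities
are combined by the localization principle of \cite{PY3}. The later survey
\cite{Yafaev} follows the same route, and we know of no other.

The purpose of this paper is to prove the same theorem without any of
these ingredients. We use the Adamyan--Arov--Krein (AAK) theorem, as
\cite{PY} does, to translate the problem into one about singular values.
Everything else is derived from textbook facts.

\subsection{BMO and rational approximation}

Let $\bbT$ be the unit circle and $\bbD$ the open unit disc. We write
$\wh f(j)=\frac1{2\pi}\int_{-\pi}^{\pi}f(e^{i\theta})e^{-ij\theta}d\theta$.
The subspaces $H^2_+$ and $H^2_-$ of $L^2=L^2(\bbT)$ are spanned by the
powers $\mu^j$ with $j\geq0$ and $j<0$ respectively, and $P_\pm$ are the
orthogonal projections onto them. The norm in $\BMO$ is that of \cite{PY}:
\begin{equation}
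\norm{f}_{\BMO}=\max\bigl\{\dist_{L^\infty}\{f,H^2_+\},\
\dist_{L^\infty}\{\ov f,H^2_+\},\ \abs{\wh f(0)}\bigr\}.
\label{bmo}
\end{equation}
Let $\calR_n$ consist of the rational functions of degree at most $n$ with
no poles on $\bbT$, and let $\calR_n^-=\calR_n\cap H^2_-$. The quantities
to be studied are
$$
\rho_n(\omega)=\dist_{\BMO}\{\omega,\calR_n\},\qquad
\rho_n^\pm(\omega)=\rho_n(P_\pm\omega).
$$

\subsection{Outline of results}

Throughout, $\alpha>0$ and $p=1/\alpha$. With $B$ the Beta function, put
$$
\varkappa(\alpha)=2^{-\alpha}\pi^{1-2\alpha}B(\tfrac1{2\alpha},\tfrac12)^\alpha .
$$
Here is the model case of the result.

\begin{theorem}[\cite{PY}]\label{model}
Let $\chi\in C_0^\infty(-1,1)$ equal $1$ near zero, let $v_0,v_+,v_-\in\bbC$, and let
$$
\omega(e^{i\theta})=\chi(\theta)\bigl(v_0\abs{\log\abs\theta}^{1-\alpha}
+v_\pm\abs{\log\abs\theta}^{-\alpha}\bigr),\qquad 0<\pm\theta<\pi .
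$$
Then, with $b^\pm=\frac12(1-\alpha)v_0\pm\frac1{2\pi i}(v_+-v_-)$, we have as $n\to\infty$
$$
n^\alpha\rho_n^\pm(\omega)\to\varkappa(\alpha)\abs{b^\pm},\qquad
n^\alpha\rho_n(\omega)\to\varkappa(\alpha)\bigl(\abs{b^+}^p+\abs{b^-}^p\bigr)^\alpha .
$$
\end{theorem}

The general statement, with variable coefficients and several singular
points, is Theorem~\ref{main}. Theorem~\ref{analytic} is its version for
analytic functions.

\subsection{Some ideas of the approach}

We never compute the asymptotics of the Fourier coefficients. Instead we
proceed as follows.

\begin{itemize}
\item Green's formula expresses the coefficients, up to a rapidly decaying
error, as moments of a density on the radii that end at the singular
points. In the coordinate $x$ on a radius given by $r=\tanh x$, the density
behaves like a multiple of $x^{-\alpha}$.
\item To count the singular values exceeding $R^{-\alpha}$, we may keep only
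the range $\delta R<x<R/\delta$, with $\delta$ small. For larger $x$ the
density is small already. For smaller $x$ it is made small by a Blaschke
product of degree $O(R\delta\log(1/\delta))$.
\item For the part that remains, traces of powers are explicit integrals.
A single application of dominated convergence gives the constant, removes
the lower order terms, and shows that different radii do not interact.
\end{itemize}
The last two steps require no smoothness of the density. This is why no
estimates of derivatives or differences of error terms are needed.

Each device has a history. The reduction in Section~\ref{sec.aak} is that of
\cite{PY}. A deformation of the contour onto the imaginary axis is used in
\cite[Section~4]{PY} for constant coefficients; we allow variable ones by
means of the almost analytic extensions of H\"ormander and Dyn'kin (see
\cite[Section~3.1]{Hormander}). The link between moment matrices and the
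kernel $1/\cosh$ is due to H.~Widom \cite{Widom}, and moment matrices serve
as model operators in \cite{PY2}. Products with geometrically clustering
zeros go back to D.~Newman \cite{Newman}. Bounding singular values by
restriction to the multiples of a Blaschke product is a known method for
embedding and composition operators \cite{Parfenov,LQR,QS}. The use of
traces follows Kac, Murdock and Szeg\H{o} \cite{KMS}. Relatives of our
Lemma~\ref{middle} for truncated Hankel matrices appear in \cite{Widom}
and, by way of localization, in \cite{Fedele}. What is new here is the
proof obtained by combining these devices.

\subsection{The structure of the paper}

Section~\ref{sec.back} lists the standard facts we use. In
Section~\ref{sec.main} we state two auxiliary results, Theorems~\ref{repr}
and \ref{moments}, and derive the approximation theorems from them. They
are proved in Sections~\ref{sec.repr} and \ref{sec.mom} respectively.

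\section{Background information}\label{sec.back}

\subsection{Singular values and Hankel matrices}

For a compact operator $A$, let $s_0(A)\geq s_1(A)\geq\cdots$ be its
singular values, and put $\nu(s;A)=\#\{n:s_n(A)>s\}$ for $s>0$. Recall that
$s_n(A)$ is the distance from $A$ to the operators of rank at most $n$. In
particular, it does not exceed the norm of $A$ on any closed subspace of
codimension $n$. We also have Ky Fan's inequality
\begin{equation}
\nu(s+s';A+A')\leq\nu(s;A)+\nu(s';A').
\label{kyfan}
\end{equation}
For a non-increasing sequence $x_n\geq0$ and a number $a\geq0$,
\begin{equation}
\lim_{n\to\infty}n^\alpha x_n=a
\quad\Longleftrightarrow\quad
\lim_{s\to0}s^p\,\#\{n:x_n>s\}=a^p .
\label{count}
\end{equation}
We call a compact operator $A$ \emph{negligible} if $s_n(A)=o(n^{-\alpha})$.
By \eqref{kyfan} and \eqref{count}, a sum of two negligible operators is
negligible.

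Let $\Gamma(h)$ be the matrix $\{h(j+k)\}_{j,k\geq0}$ acting in $\ell^2$.
Hilbert's inequality says that
\begin{equation}
\norm{\Gamma(h)}\leq\pi\sup_{j\geq0}\,(j+1)\abs{h(j)} .
\label{hilbert}
\end{equation}
The first $n$ antidiagonals of $\Gamma(h)$ form a matrix of rank at most
$n$. Hence $\Gamma(h)$ is compact if $h(j)=o(1/j)$. Since the $j$th
antidiagonal has norm $\abs{h(j)}$, we also have
$s_n(\Gamma(h))\leq\sum_{j\geq n}\abs{h(j)}$. Therefore
\begin{equation}
h(j)=O(j^{-N}),\quad N>\alpha+1
\quad\Longrightarrow\quad \Gamma(h)\text{ is negligible.}
\label{smooth}
\end{equation}

\subsection{The AAK theorem}\label{sec.aak}

For $f\in L^2$, put $K(f)=\Gamma(h)$ with $h(j)=\wh f(-j-1)$.

\begin{proposition}[\cite{AAK}; {\cite[Section~4.1]{Peller}}]\label{aak}
If $f\in L^2$ and $K(f)$ is compact, then
$s_n(K(f))=\dist_{L^\infty}\{f,\calR_n^-+H^2_+\}$ for all $n\geq0$.
\end{proposition}

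\begin{lemma}\label{rho}
Let $\omega\in L^2$, and let $K(\omega)$ and $K(\ov\omega)$ be compact. Then
\begin{equation}
\#\{n\geq0:\rho_n(\omega)>s\}=\nu(s;K(\omega))+\nu(s;K(\ov\omega)),\qquad s>0.
\label{rhonu}
\end{equation}
Moreover, $\rho_n^-(\omega)=s_n(K(\omega))$ and $\rho_n^+(\omega)=s_n(K(\ov\omega))$.
\end{lemma}

\begin{proof}
Separate the poles inside $\bbT$ from those outside, infinity included.
This shows that, on $\bbT$, the elements of $\calR_n$ are exactly the sums
$r=r_1+\ov{r_2}+c$ with $r_1\in\calR^-_{n_1}$, $r_2\in\calR^-_{n_2}$,
$n_1+n_2=n$ and $c\in\bbC$. For $f=\omega-r$, the three entries in
\eqref{bmo} are
$$
\dist_{L^\infty}\{\omega-r_1,H^2_+\},\qquad
\dist_{L^\infty}\{\ov\omega-r_2,H^2_+\},\qquad
\abs{\wh\omega(0)-c}.
$$
Minimizing them separately and using Proposition~\ref{aak}, we get
$$
\rho_n(\omega)=\min_{n_1+n_2=n}\max\{s_{n_1}(K(\omega)),s_{n_2}(K(\ov\omega))\}.
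$$
So $\rho_n(\omega)\leq s$ if and only if
$n\geq\nu(s;K(\omega))+\nu(s;K(\ov\omega))$, which is \eqref{rhonu}.
For the last assertion, replace $\omega$ by $P_-\omega$ or $P_+\omega$.
The pair $K(\omega),K(\ov\omega)$ then becomes $K(\omega),0$ or
$0,K(\ov\omega)$ respectively.
\end{proof}

\section{Main results}\label{sec.main}

\subsection{Fourier coefficients as moments}

We consider the same singularities as \cite[Assumption~3.1]{PY}.

\begin{assumption}\label{ass}
For $0<\pm\theta<\pi$, the function $\omega$ has the form
\begin{equation}
\omega(e^{i\theta})=\chi(\theta)\sum_{q=0,1}v_{q,\pm}(\theta)
\bigl(-\log\abs\theta+u_{q,\pm}(\theta)\bigr)^{1-q-\alpha}.
\label{omega}
\end{equation}
Here $u_{q,\pm},v_{q,\pm}\in C^\infty(\bbR)$ are complex valued, and
$v_{0,+}(0)=v_{0,-}(0)=:v_0$. The cutoff $\chi\in C_0^\infty(-\pi,\pi)$
equals $1$ near zero and is supported in an interval where the bases of the
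powers do not vanish. The arguments of these bases are continuous on each
side of zero and tend to $0$ as $\theta\to0$.
\end{assumption}

With such a function we associate the number
\begin{equation}
b(\omega)=(1-\alpha)v_0\Bigl(\frac12-\frac{u_{0,+}(0)-u_{0,-}(0)}{2\pi i}\Bigr)
-\frac{v_{1,+}(0)-v_{1,-}(0)}{2\pi i}.
\label{b}
\end{equation}
The function $\ov\omega$ satisfies Assumption~\ref{ass} with the conjugate
data, so $b(\ov\omega)$ is defined too.

\begin{theorem}\label{repr}
Let $\omega$ satisfy Assumption~\ref{ass}, and let $N\geq2$ be an integer.
There is a bounded measurable function $\eta$ on $(0,1)$ such that
\begin{gather}
\wh\omega(-j-1)=\int_0^1\eta(r)r^j\,dr+O(j^{-N}),\qquad j\to\infty,
\label{repr1}\\
\lim_{r\to1}\abs{\log(1-r)}^\alpha\eta(r)=b(\omega).
\label{repr2}
\end{gather}
\end{theorem}

\subsection{Hankel matrices of moments}

Fix distinct points $\zeta_1,\dots,\zeta_L\in\bbT$. For a tuple
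$\eta=(\eta_1,\dots,\eta_L)$ of bounded measurable complex functions on
$(0,1)$, put
$$
M[\eta]=\Gamma(h),\qquad
h(j)=\sum_{\ell=1}^L\int_0^1\eta_\ell(r)(r\zeta_\ell)^j\,dr .
$$

\begin{theorem}\label{moments}
Suppose that $\abs{\log(1-r)}^\alpha\eta_\ell(r)\to b_\ell\in\bbC$ as
$r\to1$, for each $\ell$. Let $T=M[\eta]+S$, where $S$ is negligible. Then
$T$ is compact and
$$
\lim_{s\to0}s^p\nu(s;T)=\varkappa(\alpha)^p\sum_{\ell=1}^L\abs{b_\ell}^p .
$$
\end{theorem}

\subsection{Rational approximation}

The following statement is the main theorem of \cite{PY}. It comprises
Theorems~3.3 and 3.5 there, with the additional term allowed in Remark~3.6.

\begin{theorem}\label{main}
Let $\omega_1,\dots,\omega_L$ satisfy Assumption~\ref{ass}, let
$\zeta_1,\dots,\zeta_L\in\bbT$ be distinct, and let
\begin{equation}
\omega(\mu)=\sum_{\ell=1}^L\omega_\ell(\mu/\zeta_\ell)+\psi(\mu),\qquad\mu\in\bbT,
\label{sum}
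\end{equation}
where $\psi\in L^2$ is such that $K(\psi)$ and $K(\ov\psi)$ are negligible
(for instance, $\psi\in C^\infty(\bbT)$). Put
$$
a^-=\varkappa(\alpha)\Bigl(\sum_{\ell=1}^L\abs{b(\omega_\ell)}^p\Bigr)^\alpha,\qquad
a^+=\varkappa(\alpha)\Bigl(\sum_{\ell=1}^L\abs{b(\ov{\omega_\ell})}^p\Bigr)^\alpha .
$$
Then $K(\omega)$ is compact, $n^\alpha s_n(K(\omega))\to a^-$, and
$$
\lim_{n\to\infty}n^\alpha\rho_n^\pm(\omega)=a^\pm,\qquad
\lim_{n\to\infty}n^\alpha\rho_n(\omega)=\bigl((a^+)^p+(a^-)^p\bigr)^\alpha .
$$
\end{theorem}

\begin{proof}
Take an integer $N>\alpha+1$, and let $\eta_\ell$ be given by
Theorem~\ref{repr} for $\omega_\ell$. The Fourier coefficient of
$\omega_\ell(\mu/\zeta_\ell)$ with index $-j-1$ is
$\zeta_\ell^{j+1}\wh\omega_\ell(-j-1)$. So, by \eqref{repr1} and
\eqref{smooth}, $K(\omega)$ differs from
$M[(\zeta_1\eta_1,\dots,\zeta_L\eta_L)]$ by a negligible operator. By
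\eqref{repr2} and Theorem~\ref{moments}, it is compact and
$s^p\nu(s;K(\omega))\to(a^-)^p$. The same argument for $\ov\omega$ gives
$s^p\nu(s;K(\ov\omega))\to(a^+)^p$. All assertions now follow from
Lemma~\ref{rho} and \eqref{count}.
\end{proof}

Theorem~\ref{model} is the case $L=1$, $\zeta_1=1$, $\psi=0$, with
$u_{q,\pm}=0$ and constant $v_{q,\pm}$. There $b(\omega)=b^-$ and
$b(\ov\omega)=\ov{b^+}$.

\subsection{Rational approximation of analytic functions}

As in \cite[Theorem~3.8]{PY}, the analytic case is a corollary.

\begin{theorem}\label{analytic}
Let $\zeta_1,\dots,\zeta_L\in\bbT$ be distinct, let
$u_\ell,v_\ell\in C^\infty(\ov\bbD)$ be analytic in $\bbD$, and let
$$
\omega(z)=\sum_{\ell=1}^Lv_\ell(z)\bigl(-\log(\zeta_\ell-z)+u_\ell(z)\bigr)^{1-\alpha}.
$$
Assume that the base of the $\ell$th power has no zeros in
$\ov\bbD\setminus\{\zeta_\ell\}$, and choose its argument to tend to $0$ as
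$z\to\zeta_\ell$. Then
$$
\lim_{n\to\infty}n^\alpha\rho_n^+(\omega)=\abs{1-\alpha}\,\varkappa(\alpha)
\Bigl(\sum_{\ell=1}^L\abs{v_\ell(\zeta_\ell)}^p\Bigr)^\alpha .
$$
\end{theorem}

\begin{proof}
The function $(1-e^{i\theta})/(-i\theta)$ is smooth and equals $1$ at zero.
Hence, for small $\pm\theta>0$, the function
$-\log(\zeta_\ell-\zeta_\ell e^{i\theta})$ equals
$-\log\abs\theta\pm i\pi/2$ plus a smooth function that is the same for
both signs. Thus $\omega$ has the form \eqref{sum} with smooth $\psi$, and
the data of $\omega_\ell$ satisfy $v_0=v_\ell(\zeta_\ell)$, $v_{1,\pm}=0$ and
$u_{0,+}(0)-u_{0,-}(0)=i\pi$. By \eqref{b},
$b(\ov{\omega_\ell})=(1-\alpha)\ov{v_\ell(\zeta_\ell)}$. Apply
Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem~\ref{repr}}\label{sec.repr}

\subsection{Green's formula}

For $\phi\in C^\infty(\bbR)$ and $z=x+iy$, put
$$
\wt\phi(z)=\sum_{k=0}^N\phi^{(k)}(x)\frac{(iy)^k}{k!},
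\quad\text{so that}\quad
(\partial_x+i\partial_y)\wt\phi(z)=\phi^{(N+1)}(x)\frac{(iy)^N}{N!}.
$$
Consider the squares $Q_\pm=\{0\leq\pm x\leq c,\ 0\leq y\leq c\}$. Take
$c\in(0,1)$ so small that $-\log(\pm z)+\wt u_{q,\pm}(z)$ has real part at
least $1$ on $Q_\pm\setminus\{0\}$, for $q=0,1$. Here and below logarithms
and powers have their principal values. We may assume that
$\supp\chi\subset(-c,c)$, because shrinking the cutoff changes $\omega$ by a
smooth function, whose Fourier coefficients are $O(\abs{j}^{-N})$.

The two halves of \eqref{omega} extend to $Q_\pm\setminus\{0\}$ as
$$
F_\pm(z)=\wt\chi(z)\sum_{q=0,1}\wt v_{q,\pm}(z)
\bigl(-\log(\pm z)+\wt u_{q,\pm}(z)\bigr)^{1-q-\alpha}.
$$
Clearly $\abs{F_\pm(z)}\leq C(1+\abs{\log\abs z})$. The operator
$\partial_x+i\partial_y$ annihilates $\log(\pm z)$, so the product and chain
rules give
$$
\abs{(\partial_x+i\partial_y)F_\pm(z)}\leq Cy^N(1+\abs{\log\abs z})\leq C'y^{N-1}.
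$$
By Green's formula, as $t\to+\infty$,
$$
\oint_{\partial Q_\pm}F_\pm(z)e^{itz}dz
=i\iint_{Q_\pm}e^{itz}(\partial_x+i\partial_y)F_\pm(z)\,dx\,dy=O(t^{-N}).
$$
(To justify this at the corner $z=0$, remove a quarter disc of radius
$\eps$. Its arc contributes $O(\eps\abs{\log\eps})$, which tends to zero.)

The function $F_\pm$ vanishes on the side $x=\pm c$, and the top side
contributes $O(e^{-ct})$. Adding the two formulas with $t=j+1$, we are left
with
$$
2\pi\,\wh\omega(-j-1)=i\int_0^c\bigl(F_+(iy)-F_-(iy)\bigr)e^{-(j+1)y}dy+O(j^{-N}).
$$
The substitution $r=e^{-y}$ turns this into \eqref{repr1}, where
$$
\eta(e^{-y})=\frac{F_-(iy)-F_+(iy)}{2\pi i}\quad\text{for }0<y<c,
\qquad\eta(r)=0\quad\text{for }r\leq e^{-c}.
$$

\subsection{The density near the circle}

Let $y\to0$ and $\lambda=-\log y$. We have $\wt\chi(iy)=1$,
$\wt\phi(iy)=\phi(0)+O(y)$ and $-\log(\pm iy)=\lambda\mp i\pi/2$. The
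binomial formula gives
$$
F_\pm(iy)=v_0\lambda^{1-\alpha}
+\Bigl((1-\alpha)v_0\bigl(u_{0,\pm}(0)\mp\tfrac{i\pi}2\bigr)+v_{1,\pm}(0)\Bigr)\lambda^{-\alpha}
+O(\lambda^{-\alpha-1}).
$$
The first term cancels in $F_--F_+$. Comparing the second with \eqref{b}, we
find that $\lambda^\alpha\eta(e^{-y})\to b(\omega)$. Since
$\lambda\sim\abs{\log(1-e^{-y})}$, this proves \eqref{repr2}. As
$F_\pm(iy)$ are continuous on $(0,c]$, it also shows that $\eta$ is bounded.
\qed

\section{Singular values of moment matrices}\label{sec.mom}

In this section the hypotheses of Theorem~\ref{moments} are in force.

\subsection{Splitting the operator}

Since $\eta_\ell(r)\to0$ as $r\to1$, the moments of $\eta_\ell$ are
$o(1/j)$, and so $T$ is compact. Put $w_\ell(x)=\eta_\ell(\tanh x)$ for
$x>0$. As $\abs{\log(1-\tanh x)}\sim2x$ for $x\to\infty$, we have, with some
constant $C_0$,
\begin{equation}
\lim_{x\to\infty}(2x)^\alpha w_\ell(x)=b_\ell,\qquad
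\abs{w_\ell(x)}\leq C_0(1+x)^{-\alpha}.
\label{w}
\end{equation}
Let $0<\delta\leq1/2$ and $R\geq1/\delta$. Write $\eta=\eta'+\eta''$, where
$\eta'_\ell(\tanh x)$ equals $w_\ell(x)$ for $\delta R<x<R/\delta$ and is
zero otherwise. Accordingly,
$$
R^\alpha T=A+E,\qquad A=R^\alpha M[\eta'],\qquad E=R^\alpha M[\eta'']+R^\alpha S.
$$
We shall let $R\to\infty$ first and $\delta\to0$ afterwards.

\subsection{Removing the ends by a Blaschke product}

By \eqref{hilbert}, every bounded tuple $\gamma=(\gamma_1,\dots,\gamma_L)$
satisfies
\begin{equation}
\norm{M[\gamma]}\leq\pi\sum_\ell\sup_r\abs{\gamma_\ell(r)}.
\label{norm}
\end{equation}
Identify $f\in\ell^2$ with the function $f(z)=\sum_kf_kz^k\in H^2_+$. Since
$\sum_k\abs{f_k}/(k+1)<\infty$, we may sum under the integral sign:
$$
(M[\gamma]f)_j=\sum_\ell\int_0^1\gamma_\ell(r)f(r\zeta_\ell)(r\zeta_\ell)^j\,dr .
$$
Let $\Theta$ be a Blaschke product of degree $d$. In the last formula,
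replacing $f$ by $\Theta f$ has the same effect as replacing
$\gamma_\ell(r)$ by $\Theta(r\zeta_\ell)\gamma_\ell(r)$. Multiplication by
$\Theta$ maps $H^2_+$ isometrically onto a subspace of codimension $d$.
Hence \eqref{norm} implies
\begin{equation}
s_d(M[\gamma])\leq\pi\sum_\ell\sup_r\abs{\Theta(r\zeta_\ell)\gamma_\ell(r)}.
\label{blaschke}
\end{equation}

\begin{lemma}\label{ends}
For every $\eps>0$,
$$
\lim_{\delta\to0}\,\limsup_{R\to\infty}R^{-1}\nu(\eps;E)=0 .
$$
\end{lemma}

\begin{proof}
Let $J=\lceil\delta R\rceil$, so that $\delta R\leq J\leq2\delta R\leq R$.
Let $\Theta$ be the Blaschke product with zeros $\zeta_\ell\tanh(j-\frac12)$
of multiplicities
$$
m_j=\Bigl\lceil\alpha\log_2\frac{R}{\delta j}\Bigr\rceil,
\qquad 1\leq j\leq J,\quad 1\leq\ell\leq L.
$$
Since $J!\geq(J/e)^J$, its degree satisfies
$$
d=L\sum_{j=1}^Jm_j\leq LJ\Bigl(1+\alpha\log_2\frac{eR}{\delta J}\Bigr)
\leq2L\delta R\Bigl(1+\alpha\log_2\frac e{\delta^2}\Bigr).
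$$

At the point $\zeta_\ell\tanh x$, the Blaschke factor with zero
$\zeta_\ell\tanh y$ has modulus $\abs{\tanh(x-y)}\leq\abs{x-y}$. All factors
have modulus at most $1$. So for $j-1<x\leq j$ with $j\leq J$, we get from
\eqref{w}
$$
\abs{\Theta(\zeta_\ell\tanh x)w_\ell(x)}\leq2^{-m_j}C_0j^{-\alpha}\leq C_0(\delta/R)^\alpha .
$$
For $x\geq R/\delta$ the left side is at most $C_0(\delta/R)^\alpha$ as well,
by \eqref{w} and $\abs\Theta\leq1$. These two ranges cover the set where
$\eta''_\ell(\tanh x)\neq0$. Therefore \eqref{blaschke} gives
$$
s_d(R^\alpha M[\eta''])\leq\pi LC_0\delta^\alpha,
$$
which is at most $\eps/2$ when $\delta$ is small. For fixed $\delta$ and
large $R$ we also have $s_J(R^\alpha S)\leq\eps/2$, because $S$ is
negligible. Then $\nu(\eps;E)\leq d+J$ by \eqref{kyfan}. Finally,
$(d+J)/R=O(\delta\log(1/\delta))$ uniformly in $R$.
\end{proof}

\subsection{Traces of powers}

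For $t>0$, $\xi\in\bbR$ and $s>0$, put
\begin{gather*}
\Phi_\ell(t,\xi)=\frac{\abs{b_\ell}}{(2t)^\alpha}\,\frac{\pi}{\cosh(\pi\xi/2)},\\
V_\delta(s)=\frac1{2\pi}\sum_\ell
\meas\{(t,\xi):\delta<t<1/\delta,\ \Phi_\ell(t,\xi)>s\}.
\end{gather*}

\begin{lemma}\label{middle}
For fixed $\delta$ and $s>0$, we have $R^{-1}\nu(s;A)\to V_\delta(s)$ as
$R\to\infty$.
\end{lemma}

\begin{proof}
Consider the unit column vectors
$$
\be_\ell(x)=\frac1{\cosh x}\bigl\{(\zeta_\ell\tanh x)^j\bigr\}_{j\geq0}\in\ell^2,\qquad x>0.
$$
Summing a geometric series, we find
\begin{equation}
\be_\ell(x)^*\be_{\ell'}(y)
=\frac1{\cosh x\cosh y-\ov{\zeta_\ell}\zeta_{\ell'}\sinh x\sinh y}.
\label{gram}
\end{equation}
The modulus of \eqref{gram} never exceeds $\sech(x-y)$. If $\ell=\ell'$,
then \eqref{gram} equals $\sech(x-y)$. If $\ell\neq\ell'$, it tends to zero
as $x,y\to\infty$, because $\ov{\zeta_\ell}\zeta_{\ell'}\neq1$.

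Let $W_\ell$ equal $R^\alpha w_\ell$ on $(\delta R,R/\delta)$ and zero
elsewhere. By \eqref{w}, $\abs{W_\ell}\leq C_0\delta^{-\alpha}$ and
\begin{equation}
\lim_{R\to\infty}W_\ell(Rt+y)=b_\ell(2t)^{-\alpha},\qquad
\delta<t<1/\delta,\quad y\in\bbR.
\label{W}
\end{equation}
The substitution $r=\tanh x$ in the matrix elements of $A$ gives
$$
A=\sum_\ell\int W_\ell(x)\,\be_\ell(x)\be_\ell(x)^{\top}dx,
$$
where $\top$ is the transpose. This integral of rank one operators converges
in the trace norm. Hence, for every integer $m\geq1$,
\begin{multline*}
\Tr(A^*A)^m=\sum_{\ell_1,\dots,\ell_{2m}}\int
\ov{W_{\ell_1}(x_1)}\,W_{\ell_2}(x_2)\cdots
\ov{W_{\ell_{2m-1}}(x_{2m-1})}\,W_{\ell_{2m}}(x_{2m})\\
\times G_{1,2}\,\ov{G_{2,3}}\cdots G_{2m-1,2m}\,\ov{G_{2m,1}}\ dx_1\cdots dx_{2m},
\end{multline*}
where $G_{j,k}=\be_{\ell_j}(x_j)^*\be_{\ell_k}(x_k)$.

Substitute $x_k=Rt+y_k$ with $y_1=0$. The Jacobian is $R$, and $t$ ranges
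over $(\delta,1/\delta)$. The integrand is bounded by
$(C_0\delta^{-\alpha})^{2m}$ times
$$
D(y)=\sech(y_1-y_2)\sech(y_2-y_3)\cdots\sech(y_{2m}-y_1).
$$
The integral of $D$ is the value at zero of the convolution of $2m$ copies
of $\sech$. Since $\int_\bbR e^{-ix\xi}\sech x\,dx=\pi/\cosh(\pi\xi/2)$, it is
$$
\int_{\bbR^{2m-1}}D(y)\,dy_2\cdots dy_{2m}
=\frac1{2\pi}\int_\bbR\Bigl(\frac\pi{\cosh(\pi\xi/2)}\Bigr)^{2m}d\xi<\infty .
$$
So dominated convergence applies as $R\to\infty$. If the indices $\ell_k$
are not all equal, one of the factors $G$ tends to zero. If they all equal
$\ell$, the integrand tends to $(\abs{b_\ell}(2t)^{-\alpha})^{2m}D(y)$ by
\eqref{W}. We conclude that the relation
\begin{equation}
\lim_{R\to\infty}\frac1R\sum_ns_n(A)^2\,\phi(s_n(A)^2)
=\frac1{2\pi}\sum_\ell\int_\delta^{1/\delta}\!\!\int_\bbR
\Phi_\ell^2\,\phi(\Phi_\ell^2)\,d\xi\,dt
\label{szego}
\end{equation}
holds for $\phi(\lambda)=\lambda^{m-1}$, and hence for all polynomials $\phi$.

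By \eqref{norm}, $\norm A\leq\pi LC_0\delta^{-\alpha}$. Thus all arguments
of $\phi$ in \eqref{szego} lie in a compact interval independent of $R$. The
case $\phi=1$ shows that $R^{-1}\sum_ns_n(A)^2$ stays bounded. By the
Weierstrass theorem, \eqref{szego} therefore holds for all continuous $\phi$.

Finally, let $\phi(\lambda)=1/\lambda$ for $\lambda>s^2$ and
$\phi(\lambda)=0$ otherwise. Approximate $\phi$ from above and below by
uniformly bounded continuous functions that agree with it outside shrinking
neighbourhoods of $s^2$. The sets $\{\Phi_\ell=s\}$ have measure zero, so
\eqref{szego} holds for this $\phi$ too. This is the assertion of the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{moments}}

The inequality $\Phi_\ell(t,\xi)>s$ means that
$$
t<\frac12\Bigl(\frac{\pi\abs{b_\ell}}{s\cosh(\pi\xi/2)}\Bigr)^p .
$$
Hence $V_\delta(s)$ increases to $Vs^{-p}$ as $\delta\to0$, where
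$$
V=\frac{\pi^{p}}{4\pi}\int_\bbR\frac{d\xi}{\cosh^p(\pi\xi/2)}\,\sum_\ell\abs{b_\ell}^p
=\frac{\pi^{p-2}}2B(\tfrac p2,\tfrac12)\sum_\ell\abs{b_\ell}^p
=\varkappa(\alpha)^p\sum_\ell\abs{b_\ell}^p .
$$
The integral here is evaluated by the substitution $u=\tanh(\pi\xi/2)$.

For $0<\eps<1$, inequality \eqref{kyfan} gives
$$
\nu(1+\eps;A)-\nu(\eps;E)\leq\nu(R^{-\alpha};T)\leq\nu(1-\eps;A)+\nu(\eps;E).
$$
Divide by $R$, let $R\to\infty$, and then let $\delta\to0$. By
Lemmas~\ref{ends} and \ref{middle},
$$
\frac V{(1+\eps)^p}\leq\liminf_{R\to\infty}\frac{\nu(R^{-\alpha};T)}R
\leq\limsup_{R\to\infty}\frac{\nu(R^{-\alpha};T)}R\leq\frac V{(1-\eps)^p}.
$$
Letting $\eps\to0$ and writing $s=R^{-\alpha}$, we obtain $s^p\nu(s;T)\to V$.
\qed

\end{document}
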